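\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumerate}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{exa}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\benroman}{\begin{enumerate}[\normalfont (i)]}
\newcommand{\eroman}{\end{enumerate}}
\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\C}{\bm{C}}
\newcommand{\D}{\bm{D}}
\newcommand{\E}{\bm{E}}
\newcommand{\F}{\bm{F}}
\newcommand{\GG}{\bm{G}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\T}{\mathsf{T}}
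\newcommand{\W}{\mathsf{W}}
\newcommand{\III}{\mathbb{I}}
\newcommand{\HHH}{\mathbb{H}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\PPU}{\mathbb{P}_{\mathrm{u}}}
\newcommand{\VVV}{\mathbb{V}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Sg}{\mathrm{Sg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title{Edge terms and epimorphisms between finitely generated algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a variety with an $n$-edge term has a nonsurjective epimorphism between finitely generated algebras, then it has one whose codomain is a subdirect product of $n-1$ finitely subdirectly irreducible algebras. This was known for congruence permutable varieties and in the presence of a near unanimity term. Both the bound and the hypothesis are shown to be optimal: an idempotent set of equations guarantees this conclusion exactly when it provides an $n$-edge term. For quasivarieties and $n \geq 3$, the exact condition is instead the existence of an $n$-ary near unanimity term. In particular, no number of factors suffices for quasivarieties with an Abelian group reduct.
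\end{abstract}

\maketitle

\section{Introduction}

A homomorphism $f \colon \A \to \B$ between members of a class $\K$ is a \emph{$\K$-epimorphism} if any two homomorphisms from $\B$ to a member of $\K$ that agree on $f[A]$ are equal. Such a map may fail to be onto. For instance, relative complements in distributive lattices are unique, so the inclusion of a three-element chain into the four-element Boolean lattice is an epimorphism of distributive lattices. One says that $\K$ has the \emph{ES property} if all $\K$-epimorphisms are onto, and the \emph{weak ES property} if those between finitely generated algebras are. In algebraic logic these two conditions express the infinite and the finite Beth definability property \cite{BH}.

In the example above, the codomain is built from just two irreducible factors. Let us say that a member of a quasivariety $\K$ has \emph{width} $\leq m$ if it is a subdirect product of at most $m$ relatively finitely subdirectly irreducible members of $\K$. We call $\K$ \emph{$m$-testable} if a failure of the weak ES property, should there be one, already occurs in a finitely generated algebra of width $\leq m$ (Definition \ref{Def:testable} makes this precise). Carai, Kurtzhals, and Moraschini proved that congruence permutable varieties are $1$-testable, and that quasivarieties with an $n$-ary near unanimity term are $(n-1)$-testable \cite[Thms.\ 5.3 \& 4.3]{CKM}. In this paper we determine how far theorems of this kind extend.

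For varieties, the answer involves the edge terms of \cite{BIMMVW}. Given $n \geq 2$, an \emph{$n$-edge term} is a term $e(x_0, x_1, \dots, x_n)$ satisfying the $n$ equations
\begin{align*}
x &\thickapprox e(y, y, x, x, \dots, x) \thickapprox e(y, x, y, x, \dots, x),\\
x &\thickapprox e(x, x, x, y, x, \dots, x) \thickapprox \dots \thickapprox e(x, x, x, x, \dots, x, y),
\end{align*}
where in the second line $y$ takes in turn the places of $x_3, \dots, x_n$. A variety has a $2$-edge term iff it is congruence permutable, and an $n$-ary near unanimity term is an $n$-edge term that does not involve $x_0$. We prove that \emph{every variety with an $n$-edge term is $(n-1)$-testable} (Theorem \ref{Thm:edge}).

We then show that nothing weaker will do. Given a variety $\V$, by a \emph{$\V$-variety} (resp.\ \emph{$\V$-quasivariety}) we mean a variety (resp.\ quasivariety) in a possibly larger language whose members have reducts in $\V$. For every idempotent variety $\V$ we obtain
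\begin{align*}
\text{every $\V$-variety is $(n-1)$-testable} &\iff \V \text{ has an $n$-edge term},\\
\text{every $\V$-quasivariety is $(n-1)$-testable} &\iff \V \text{ has an $n$-ary near unanimity term},
\end{align*}
where $n \geq 2$ in the first line and $n \geq 3$ in the second (Theorems \ref{Thm:varieties} and \ref{Thm:quasivarieties}). If the relevant term is missing in every arity, the weak ES property can fail although no algebra of finite width has a proper epic subalgebra. This happens in a congruence distributive variety (Theorem \ref{Thm:noedge}) and in a quasivariety with an Abelian group reduct (Theorem \ref{Thm:modules}). Idempotence is superfluous for $n = 2$. It is also superfluous for every $n$ if one asks that \emph{all} minimal failures, rather than some, have width $\leq n-1$. Otherwise it cannot be omitted, as a five-element algebra shows (Theorem \ref{Thm:idempotence}). Throughout, languages are allowed to be infinite.

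The theorems of \cite{CKM} were preceded by two tests of Campercholi for the ES property \cite{Cam18}, and followed by a test for the strong ES property, again under a near unanimity assumption \cite[Sec.\ 7]{CKM25}. One of Campercholi's tests concerns arithmetical varieties whose finitely subdirectly irreducible members form a universal class. Our method removes the latter assumption (Corollary \ref{Cor:arithmetical}). The positive results below combine the full subalgebras of \cite{CKM} with a lemma akin to the theorem of Kearnes and Szendrei on the parallelogram property of critical relations \cite{KS12}. As for the negative ones, it was observed in \cite[Ex.\ 4.8]{CKM} that an implication algebra of infinite width can have a fully epic subalgebra. That example does not exclude the presence of other failures of small width, and excluding them is the main task of Sections \ref{Sec:varieties} and \ref{Sec:quasivarieties}.

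\section{Quasivarieties and edge terms}

We refer to \cite{BS} for general algebra and follow the notation of \cite{CKM}. Thus $\III, \HHH, \SSS, \PPP, \PPU$ are the usual class operators, and $\VVV(\mathsf{M})$ and $\QQQ(\mathsf{M}) = \III\SSS\PPP\PPU(\mathsf{M})$ are the variety and the quasivariety generated by $\mathsf{M}$. We write $\Sg(X)$ for the subalgebra generated by $X$, and $\theta\res_A$ for $\theta \cap (A \times A)$. A variety is \emph{idempotent} if every singleton is a subuniverse in each of its members.

Let $\A$ belong to a quasivariety $\K$. The congruences $\theta$ with $\A/\theta \in \K$ form a lattice $\Con_\K(\A)$. When $\A$ is nontrivial and $\id_A$ is meet irreducible in this lattice, $\A$ is called \emph{relatively finitely subdirectly irreducible} (RFSI). For varieties we write $\Con(\A)$ and FSI. Every member of $\K$ embeds subdirectly into a product of RFSI ones. These can be located by means of \cite[Lem.\ 1.5]{CD} and J\'onsson's Lemma (in the form of \cite[Thm.\ 2.6]{CKM}):

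\begin{Theorem}\label{Thm:Jonsson}
Let $\mathsf{M}$ be a class of similar algebras.
\benroman
\item The RFSI members of $\QQQ(\mathsf{M})$ lie in $\III\SSS\PPU(\mathsf{M})$.
\item If $\VVV(\mathsf{M})$ is congruence distributive, its FSI members lie in $\HHH\SSS\PPU(\mathsf{M})$.
\eroman
\end{Theorem}

An $n$-edge term becomes an $(n+1)$-edge term when a dummy last variable is added. The other facts about edge terms that we need come from \cite[Secs.\ 2 \& 4]{BIMMVW}. The condition in item (i) is known as the existence of an \emph{$n$-cube term}.

\begin{Theorem}\label{Thm:BIMMVW}
Let $\V$ be a nontrivial variety, $\F$ its free algebra over $\{x, y\}$, and $n \geq 2$.
\benroman
\item $\V$ has an $n$-edge term iff $\langle y, \dots, y \rangle$ lies in the subalgebra of $\F^n$ generated by the other members of $\{x, y\}^n$.
\item If $\V$ has an $n$-edge term, it is congruence modular.
\item If $n \geq 3$ and $\V$ is congruence distributive with an $n$-edge term, it has an $n$-ary near unanimity term.
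\eroman
\end{Theorem}

\section{Epimorphism surjectivity and width}

Let $\K$ be a quasivariety and $\A \leq \B \in \K$. The subalgebra $\A$ is \emph{epic} in $\K$ if its inclusion into $\B$ is a $\K$-epimorphism. We will often use that in this case $h[\A] \leq \C$ is epic for every surjective homomorphism $h \colon \B \to \C \in \K$. Following \cite{CKM}, we call $\A \leq \B$ \emph{full} in $\K$ if $\B = \Sg(A \cup \{b\})$ for some $b \in B - A$, and $A$ meets every class of every $\theta \in \Con_\K(\B) - \{\id_B\}$. It is \emph{fully epic} if it is full and epic. Fully epic subalgebras are the minimal failures of the weak ES property \cite[Prop.\ 3.7 \& Cor.\ 3.8]{CKM}:

\begin{Proposition}\label{Prop:full}
Let $\K$ be a quasivariety.
\benroman
\item If $\A \leq \B \in \K$ and $\B = \Sg(A \cup \{b\})$ with $b \notin A$, then $\A/\theta \leq \B/\theta$ is full for some $\theta \in \Con_\K(\B)$.
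\item $\K$ has the weak ES property iff no finitely generated member of $\K$ has a fully epic subalgebra.
\eroman
\end{Proposition}

\begin{Definition}\label{Def:testable}
Let $\K$ be a quasivariety and $m$ a positive integer. A member of $\K$ has \emph{width} $\leq m$ if it is isomorphic to a subdirect product of at most $m$ RFSI members of $\K$, and \emph{finite width} if this holds for some $m$.\footnote{Compare the relative subdirect width of \cite{Cam26}.} We say that $\K$ is \emph{$m$-testable} if the following equivalence holds: $\K$ has the weak ES property iff no finitely generated member of $\K$ of width $\leq m$ has a fully epic subalgebra.
\end{Definition}

In this terminology, \cite[Thms.\ 4.3 \& 5.3 and Props.\ 4.6 \& 5.4]{CKM} yield the following.

\begin{Theorem}\label{Thm:CKM}
Let $\K$ be a quasivariety with an $n$-ary near unanimity term, or let $n = 2$ and $\K$ be a congruence permutable variety. Then every member of $\K$ with a fully epic subalgebra has width $\leq n-1$, and $\K$ is $(n-1)$-testable.
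\end{Theorem}

Given congruences $\theta_1, \dots, \theta_n$, we will always write
\[
\phi_i \coloneqq \bigcap_{j \ne i} \theta_j.
\]
Upper bounds on width will come from the contrapositive of \cite[Prop.\ 4.5]{CKM}:

\begin{Proposition}\label{Prop:width}
Let $\K$ be a quasivariety and $n \geq 2$. If $\B \in \K$ does not have width $\leq n-1$, there are $\theta_1, \dots, \theta_n \in \Con_\K(\B)$ such that $\theta_1 \cap \dots \cap \theta_n = \id_B$ and $\phi_i \ne \id_B$ for all $i \leq n$.
\end{Proposition}

Lastly, we need Campercholi's description of epic subalgebras \cite{Cam18}. Recall that a \emph{pp formula} is an existentially quantified conjunction of equations, and that homomorphisms preserve such formulas.

\begin{Theorem}\label{Thm:pp}
Let $\A \leq \B$ be epic in a quasivariety $\K$ and $b \in B$. Then there are a tuple $\vec{a}$ in $A$ and a pp formula $\varphi(\vec{x}, z)$, defining a partial function of $\vec{x}$ in every member of $\K$, such that $\B \vDash \varphi(\vec{a}, b)$.
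\end{Theorem}

\section{Varieties with an edge term}

For varieties, the two cases of Theorem \ref{Thm:CKM} are instances of a more general fact.

\begin{Theorem}\label{Thm:edge}
Let $\K$ be a variety with an $n$-edge term. Then every member of $\K$ with a fully epic subalgebra has width $\leq n-1$. Consequently, $\K$ is $(n-1)$-testable.
\end{Theorem}

The proof rests on two lemmas. The first uses only the edge term.

\begin{Lemma}\label{Lem:walk}
Let $\B$ be an algebra with an $n$-edge term, $\A \leq \B$, and $\theta_1, \dots, \theta_n \in \Con(\B)$ with $\theta_1 \cap \dots \cap \theta_n = \id_B$. Let $b \in B$ and $a_1, \dots, a_n \in A$ be such that $\langle a_i, b \rangle \in \phi_i$ for all $i \leq n$. If $\langle a_1, a_2 \rangle$ belongs to the join $\phi_1\res_A \lor \phi_2\res_A$ in $\Con(\A)$, then $b \in A$.
\end{Lemma}

\begin{proof}
Let $e$ be the edge term and define
\[
T \coloneqq \{ a \in A : \langle a, b \rangle \in \theta_j \text{ for } 3 \leq j \leq n \} \quad \text{and} \quad m(u, v, w) \coloneqq e(u, v, w, a_3, \dots, a_n).
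\]
The polynomial $m$ preserves $A$. It also preserves $T$, because for $u, v, w \in T$ and $j \geq 3$ the element $m(u, v, w)$ is $\theta_j$-related to $e(b, \dots, b, a_j, b, \dots, b) = b$, where $a_j$ takes the place of $x_j$. Moreover, $a_3, \dots, a_n$ are related to $b$ by both $\theta_1$ and $\theta_2$. So the first two edge equations give
\begin{equation}\label{Eq:localMaltsev}
\langle m(u, u, b), b \rangle \in \theta_1 \quad \text{and} \quad \langle m(u, b, u), b \rangle \in \theta_2 \quad \text{for all } u \in B.
\end{equation}

Consider the bipartite graph whose sides are disjoint copies of $B/\theta_1$ and $B/\theta_2$, with an edge between $a/\theta_1$ and $a/\theta_2$ for each $a \in T$. The polynomial $m$ acts on each side and, as it preserves $T$, sends triples of edges to edges.

By assumption, $a_1$ and $a_2$ are joined by a finite sequence in $A$ whose consecutive members are related by $\phi_1$ or by $\phi_2$. This sequence stays in $T$, since $a_1 \in T$ and $\phi_1, \phi_2 \subseteq \theta_j$ for $j \geq 3$. As $\phi_1 \subseteq \theta_2$ and $\phi_2 \subseteq \theta_1$, the edges given by consecutive members share a vertex, the edge given by $a_1$ contains $b/\theta_2$, and that given by $a_2$ contains $b/\theta_1$. Hence there is a walk
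\[
b/\theta_1 = v_0, v_1, \dots, v_\ell = b/\theta_2.
\]
Choose one with $\ell$ least, and note that $\ell$ is odd.

Suppose that $\ell \geq 3$. Let $P$ be the walk $v_2, v_1$ if $\ell = 3$, and the walk $v_2, v_1, v_2, v_3, \dots, v_{\ell-2}$ if $\ell \geq 5$. Let $Q$ be $v_2, \dots, v_\ell$ and let $R$ be $v_0, \dots, v_{\ell-2}$. All three have length $\ell - 2$ and start on the side $B/\theta_1$. Applying $m$ to $P, Q, R$ vertex by vertex, we obtain a walk of length $\ell - 2$ from $m(v_2, v_2, v_0)$ to $m(v_{\ell-2}, v_\ell, v_{\ell-2})$. By \eqref{Eq:localMaltsev} these vertices are $v_0$ and $v_\ell$, against the choice of $\ell$.

Therefore $\ell = 1$, that is, some $a \in T$ is related to $b$ by $\theta_1$ and $\theta_2$. Then $\langle a, b \rangle \in \theta_1 \cap \dots \cap \theta_n$, whence $b = a \in A$.
\end{proof}

The second lemma is a variant of \cite[Prop.\ 5.7]{CKM}. This is where closure under homomorphic images is needed.

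\begin{Lemma}\label{Lem:join}
Let $\A \leq \B$ be epic in a variety $\K$, and let $\eta_1, \eta_2 \in \Con(\B)$ be such that $A$ meets every class of each of them. If $a_1, a_2 \in A$ and $b \in B$ satisfy $\langle a_i, b \rangle \in \eta_i$ for $i = 1, 2$, then $\langle a_1, a_2 \rangle \in \eta_1\res_A \lor \eta_2\res_A$.
\end{Lemma}

\begin{proof}
Let $\gamma \coloneqq \eta_1\res_A \lor \eta_2\res_A$. For $i = 1, 2$ let $g_i$ be the composite $\B \to \B/\eta_i \cong \A/(\eta_i\res_A) \to \A/\gamma$. It restricts to the quotient map on $A$ and sends $b$ to $a_i/\gamma$. As $\A/\gamma \in \K$ and $\A \leq \B$ is epic, $g_1 = g_2$. Thus $a_1/\gamma = a_2/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:edge}]
Let $\A \leq \B$ be fully epic and suppose that $\B$ does not have width $\leq n-1$. Take $\theta_1, \dots, \theta_n$ as in Proposition \ref{Prop:width}, and $b \in B - A$. By fullness, $A$ meets every class of every $\phi_i$. In particular, there are $a_i \in A$ with $\langle a_i, b \rangle \in \phi_i$. Lemma \ref{Lem:join} gives $\langle a_1, a_2 \rangle \in \phi_1\res_A \lor \phi_2\res_A$, and then Lemma \ref{Lem:walk} gives $b \in A$, a contradiction. The last assertion follows from Proposition \ref{Prop:full}(ii).
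\end{proof}

The fully epic subalgebra witnessing a failure can be taken finitely generated as well. Indeed, given a proper epic $\A \leq \B$ with both algebras finitely generated, add generators of $\B$ to $\A$ one at a time, stop just before reaching $\B$, and apply Proposition \ref{Prop:full}(i).

\begin{exa}
Interpret a symbol $e(x_0, x_1, x_2, x_3)$ on $\{0, 1\}$ in two ways: as the majority of $x_1, x_2, x_3$, and as $x_0 + x_1 + x_2$ modulo $2$. In the variety generated by these two algebras $e$ is a $3$-edge term, so Theorem \ref{Thm:edge} applies. Theorem \ref{Thm:CKM} does not, because the first algebra has no Maltsev term and the second has no near unanimity term.
\qed
\end{exa}

Under an additional assumption, the same lemmas give a test for the ES property.

\begin{Theorem}\label{Thm:ES}
Let $\K$ be a variety with an $n$-edge term that is congruence distributive or has the congruence extension property. Then $\K$ has the ES property iff no member of $\K$ of width $\leq n-1$ has a proper epic subalgebra.
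\end{Theorem}

\begin{proof}
For the nontrivial implication, assume the condition on members of width $\leq n-1$ and suppose that $\A \leq \B$ is epic with $b \in B - A$. Factor $\B$ by a congruence that is maximal among those relating $b$ to no element of $A$. We may then assume that every nonidentity congruence of $\B$ relates $b$ to an element of $A$. Since $\B$ cannot have width $\leq n-1$, there are $\theta_1, \dots, \theta_n$ as in Proposition \ref{Prop:width} and $a_i \in A$ with $\langle a_i, b \rangle \in \phi_i$. By Lemma \ref{Lem:walk} and Zorn's Lemma, some meet irreducible $\gamma \in \Con(\A)$ contains $\phi_1\res_A \lor \phi_2\res_A$ and omits $\langle a_1, a_2 \rangle$.

For $i = 1, 2$ let $\eta_i \in \Con(\B)$ be maximal such that $\phi_i \subseteq \eta_i$ and $\eta_i\res_A \subseteq \gamma$. We claim that $\eta_i$ is meet irreducible. Clearly $\eta_i \ne B \times B$. Let $\eta_i = \alpha \cap \beta$. By maximality, it suffices to show that $\gamma$ contains $\alpha\res_A$ or $\beta\res_A$. If $\K$ is congruence distributive, this holds because $\gamma$ is meet prime. If $\K$ has the congruence extension property, apply it to $\A/\eta_i \leq \B/\eta_i$ to obtain a congruence of $\B$ above $\eta_i$ that restricts to $\gamma$. By maximality it equals $\eta_i$. So $\gamma = \alpha\res_A \cap \beta\res_A$, and the claim follows from the irreducibility of $\gamma$.

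Thus $\B/\eta_i$ is FSI, and its epic subalgebra $\A/\eta_i$ is not proper. In other words, $A$ meets every class of $\eta_i$. Lemma \ref{Lem:join} now yields $\langle a_1, a_2 \rangle \in \gamma$, a contradiction.
\end{proof}

Taking $n = 2$, we obtain \cite[Thm.\ 6.8]{Cam18} without the assumption that the FSI members form a universal class.

\begin{Corollary}\label{Cor:arithmetical}
An arithmetical variety has the ES property iff none of its FSI members has a proper epic subalgebra.
\end{Corollary}

We do not know whether Theorem \ref{Thm:ES} holds for all varieties with an $n$-edge term. The rest of the paper concerns the weak ES property.

\section{Edge terms are necessary}\label{Sec:varieties}

In this section we prove two converses of Theorem \ref{Thm:edge}.

\begin{Theorem}\label{Thm:varieties}
Let $\V$ be a variety and $n \geq 2$. Consider the following conditions:
\benroman
\item $\V$ has an $n$-edge term;
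\item in every $\V$-variety, each algebra with a fully epic subalgebra has width $\leq n-1$;
\item every $\V$-variety is $(n-1)$-testable.
\eroman
Conditions \textup{(i)} and \textup{(ii)} are equivalent and imply \textup{(iii)}. If $\V$ is idempotent or $n = 2$, all three are equivalent.
\end{Theorem}

\begin{Theorem}\label{Thm:noedge}
Let $\V$ be an idempotent variety without edge terms. Then some congruence distributive $\V$-variety lacks the weak ES property, although none of its members of finite width has a proper epic subalgebra.
\end{Theorem}

Fix a nontrivial variety $\V$ and its free algebra $\F$ over $\{x, y\}$. Let $\eps$ be the endomorphism of $\F$ with $\eps(x) = \eps(y) = x$, and let $D \coloneqq \eps[F]$. For a set $I$ with $|I| \geq 2$, let $b \in F^I$ be the tuple with constant value $y$ and define
\begin{align*}
X_I &\coloneqq \{x, y\}^I - \{b\},\\
Z_I &\coloneqq \{ u \in F^I : \eps(u_i) = \eps(u_j) \text{ for all } i, j \in I, \text{ and } u_i \in D \text{ for some } i \in I \}.
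\end{align*}
Note that $X_I \subseteq Z_I$. When $\V$ is idempotent, $D = \{x\}$ and $Z_I$ is a cross, a kind of relation used in \cite{KS17,Op} to study idempotent varieties without cube terms. Working fibrewise over the unary terms in the absence of idempotence is reminiscent of \cite{GMZ}.

\begin{Lemma}\label{Lem:cross}
Suppose that $|I| = n$ and $\V$ has no $n$-edge term, or that $I$ is infinite and $\V$ has no edge term. Then $b \notin \Sg(X_I)$ in $\F^I$. If, moreover, $\V$ is idempotent or $|I| = 2$, then $b \notin \Sg(Z_I)$.
\end{Lemma}

\begin{proof}
First let $I$ be finite. Then $b \notin \Sg(X_I)$ by Theorem \ref{Thm:BIMMVW}(i), and for the second assertion it is enough to show $Z_I \subseteq \Sg(X_I)$. If $|I| = 2$, a member of $Z_I$ has, up to symmetry, the form $\langle t(x, x), t(x, y) \rangle = t(\langle x, x \rangle, \langle x, y \rangle)$. If $\V$ is idempotent, $Z_I$ consists of the tuples $u$ having a coordinate equal to $x$, and we argue by induction on the number of coordinates outside $\{x, y\}$. If there are none, $u \in X_I$. If $u_j = t(x, y)$ is one of them, idempotence gives $u = t(u', u'')$, where $u', u'' \in Z_I$ arise from $u$ by replacing $u_j$ with $x$ and $y$, respectively.

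Now let $I$ be infinite and suppose that $b$ is generated by finitely many members of $X_I$ (resp.\ $Z_I$). Choose a finite $J \subseteq I$ with $|J| \geq 2$ in which each of them has a coordinate equal to $x$ (resp.\ belonging to $D$). Projecting onto $J$ contradicts the finite case.
\end{proof}

\begin{Proposition}\label{Prop:construction}
Let $Y \in \{X_I, Z_I\}$ be such that $b \notin \Sg(Y)$. Then there is a congruence distributive $\V$-variety $\K$ such that for every positive integer $m < |I|$:
\benroman
\item some finitely generated member of $\K$ has a fully epic subalgebra and does not have width $\leq m$;
\item if $Y = Z_I$, no member of $\K$ of width $\leq m$ has a proper epic subalgebra.
\eroman
\end{Proposition}

\begin{proof}
Let $A$ be the subuniverse of $\F^I$ generated by $Y$. It has the following properties:
\begin{enumerate}[(a)]
\item for $u \in A$, the element $\eps(u_i)$ does not depend on $i$; we call it the \emph{base} of $u$;
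\item $A$ contains the constant tuples with value in $D$;
\item $A$ is closed under applying $\eps$ in any given set of coordinates.
\end{enumerate}
Indeed, the tuples described in (a) form a subuniverse containing $Y$, those in (b) are generated by the constant tuple with value $x$, and the maps in (c) are endomorphisms of $\F^I$ that preserve $Y$.

\smallskip
\emph{Step 1: the variety.} Call a family $f = \langle f_i : i \in I \rangle$ of $k$-ary operations on $F$, with $k \geq 0$, \emph{admissible} if its coordinatewise action on $F^I$ preserves $A$, and there is a (necessarily unique) operation $f_*$ on $D$ such that
\begin{equation}\label{Eq:admissible}
\eps(f_i(u_1, \dots, u_k)) = f_*(\eps(u_1), \dots, \eps(u_k)) \quad \text{for all } i \in I \text{ and } u_1, \dots, u_k \in F.
\end{equation}
Add to the language of $\V$ a symbol for each admissible $f$. Let $\F_i$ be the expansion of $\F$ by the operations $f_i$, and let $\D$ be the expansion of $\eps[\F]$ by the operations $f_*$. Then $\eps \colon \F_i \to \D$ is a surjective homomorphism. Put
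\[
\K \coloneqq \VVV(\{ \F_i : i \in I \}).
\]
This is a $\V$-variety containing $\D$. The set $A$ is the universe of a subalgebra $\A \leq \prod_{i \in I} \F_i$, and by (a) each of its elements is named by a constant.

Consider the following operations on $F$:
\[
p(u, v, w) \coloneqq \begin{cases} u & \text{if } u \in \{v, w\},\\ \eps(u) & \text{otherwise,} \end{cases}
\qquad
q(u, v, w) \coloneqq \begin{cases} u & \text{if } v = w,\\ \eps(u) & \text{otherwise,} \end{cases}
\]
\[
r(u, v, w) \coloneqq \begin{cases} u & \text{if } u = w,\\ \eps(w) & \text{if } u \ne w \text{ and } \eps(u) = \eps(v),\\ \eps(u) & \text{otherwise.} \end{cases}
\]
Used in every coordinate, each of $\eps, p, q, r$ is admissible. In fact, $\eps_*$ is the identity, $p_*$ and $q_*$ are first projections, and $r_*$ is the ternary discriminator on $D$. The operations $\eps, p, q$ preserve $A$ by (c). Let $u, v, w \in A$. If $u$ and $w$ have the same base, each coordinate of $r(u, v, w)$ is $u_i$ or $\eps(u_i)$, and (c) applies. Otherwise $u_i \ne w_i$ for all $i$, so $r(u, v, w)$ is constant with value in $D$, and (b) applies.

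\smallskip
\emph{Step 2: the FSI members.} Each $\F_i$ satisfies
\begin{gather*}
p(u, v, u) \thickapprox r(u, v, u) \thickapprox p(u, u, v) \thickapprox u,\\
p(u, v, v) \thickapprox r(u, v, v), \qquad r(u, u, v) \thickapprox p(v, u, u).
\end{gather*}
Thus $u,\ p(u, v, w),\ r(u, v, w),\ p(w, v, u),\ w$ are J\'onsson terms, and $\K$ is congruence distributive \cite[Thm.\ II.12.6]{BS}. By Theorem \ref{Thm:Jonsson}(ii), an FSI member of $\K$ is isomorphic to $\C/\theta$ for a subalgebra $\C$ of an ultraproduct of algebras $\F_i$. The definition of $q$ remains valid in $\C$. So, if $\theta$ contains a pair $\langle v, w \rangle$ with $v \ne w$, it relates every $u = q(u, v, v)$ to $q(u, v, w) = \eps(u)$. In that case $\theta$ contains the kernel of the operation $\eps$, which is the kernel of the induced homomorphism from $\C$ to an ultrapower of $\D$. The image of this homomorphism has a discriminator operation, hence no proper nontrivial quotient. We conclude that
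\begin{equation}\label{Eq:FSI}
\text{every FSI member of } \K \text{ lies in } \III\SSS\PPU(\{ \F_i : i \in I \} \cup \{ \D \}).
\end{equation}

For $j \in I$ let $\K_j \coloneqq \QQQ(\{ \F_i : i \ne j \} \cup \{ \D \})$. In an ultraproduct as in \eqref{Eq:FSI}, there is at most one $j$ for which almost all factors are $\F_j$. So each FSI member of $\K$ lies in $\K_j$ for all $j$ with at most one exception. Since $m < |I|$, it follows that
\begin{equation}\label{Eq:Kj}
\text{every member of } \K \text{ of width} \leq m \text{ lies in some } \K_j.
\end{equation}

\smallskip
\emph{Step 3: proof of \textup{(i)}.} Let $\B$ be the subalgebra of $\prod_{i \in I} \F_i$ generated by $b$. It properly contains $\A$. If $\theta \in \Con(\B)$ contains $\langle v, w \rangle$ with $v \ne w$, then it relates $b = q(b, v, v)$ to $q(b, v, w) \in X_I \subseteq A$. As $b$ generates $\B$, every class of $\theta$ meets $A$. So $\A \leq \B$ is full.

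Choose $\emptyset \ne J \subsetneq I$. Let $a \in X_I$ have value $x$ exactly on $J$, and let $a' \in X_I$ have value $x$ exactly on $I - J$. In $\B$ we have
\[
q(b, a, \eps(a)) = a' \quad \text{and} \quad q(b, a', \eps(a')) = a.
\]
Regard $a$ and $a'$ as constants. At least one of them is fixed by $\eps$ in each $\F_i$ and in $\D$, and therefore, by \eqref{Eq:FSI}, in each FSI algebra $\C \in \K$. Let $h \colon \B \to \C$ be a homomorphism. As $\K \vDash q(u, v, v) \thickapprox u$, the display shows that $h(b) = a'$ if $\eps(a) = a$ in $\C$, and that $h(b) = a$ otherwise. So there is at most one homomorphism from $\B$ to each FSI member of $\K$, and hence to each member of $\K$. In particular, $\A \leq \B$ is epic.

For $j \in I$, the set $X_I$ contains the constant tuple with value $x$ and the tuple having value $y$ exactly at $j$. The corresponding constants are equal in $\K_j$ and distinct in $\B$. By \eqref{Eq:Kj}, $\B$ does not have width $\leq m$.

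\smallskip
\emph{Step 4: proof of \textup{(ii)}.} Let $Y = Z_I$, let $\C \leq \E$ be epic with $\E$ of width $\leq m$, and let $d \in E$. By \eqref{Eq:Kj}, $\E \in \K_j$ for some $j$. By Theorem \ref{Thm:pp}, $\E \vDash \varphi(\vec{c}, d)$ for a tuple $\vec{c}$ in $C$ and a pp formula $\varphi$ defining a partial function in each member of $\K$. Extend the partial function that $\varphi$ defines in $\D$ to a total operation $f_*$ on $D$, and put
\[
f_i(\vec{u}) \coloneqq \begin{cases} v & \text{if } i \ne j \text{ and } \F_i \vDash \varphi(\vec{u}, v),\\ f_*(\eps(\vec{u})) & \text{if } i = j \text{ or there is no such } v. \end{cases}
\]
Condition \eqref{Eq:admissible} holds because $\eps \colon \F_i \to \D$ preserves $\varphi$ and fixes $D$ pointwise. By (a), \eqref{Eq:admissible}, and the fact that $f_j$ has values in $D$, the family $f$ sends tuples of elements of $A$ into $Z_I \subseteq A$. So $f$ is admissible. The implication $\varphi(\vec{x}, z) \to z \thickapprox f(\vec{x})$ is equivalent to a quasiequation, and holds in $\D$ and in each $\F_i$ with $i \ne j$. Hence it holds in $\E$, and $d = f(\vec{c}) \in C$. Thus $\C = \E$.
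\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm:varieties} and \ref{Thm:noedge}]
In Theorem \ref{Thm:varieties}, (i) implies (ii) by Theorem \ref{Thm:edge}, and (ii) implies (iii) by Proposition \ref{Prop:full}(ii). Suppose that (i) fails, so that $\V$ is nontrivial, and let $|I| = n$. By Lemma \ref{Lem:cross}, Proposition \ref{Prop:construction} applies with $Y = X_I$, and (ii) fails. If $\V$ is idempotent or $n = 2$, it also applies with $Y = Z_I$. The resulting variety lacks the weak ES property by Proposition \ref{Prop:full}(ii), and so is not $(n-1)$-testable. Theorem \ref{Thm:noedge} is obtained in the same way with $I$ infinite and $Y = Z_I$.
\end{proof}

\begin{Remark}
The bound $n - 1$ in Theorems \ref{Thm:CKM} and \ref{Thm:edge} cannot be lowered for any $n \geq 3$. Let $\V$ be generated by $\{0, 1\}$ with the $n$-ary near unanimity operation that returns $1$ iff at least two arguments are $1$. By the pigeonhole principle, this operation preserves $\{0, 1\}^{n-1} - \{ \langle 0, \dots, 0 \rangle \}$. So $\V$ has no $(n-1)$-edge term by Theorem \ref{Thm:BIMMVW}(i). As $\V$ is idempotent, Theorem \ref{Thm:varieties} provides a variety with an $n$-ary near unanimity term that is not $(n-2)$-testable.
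\qed
\end{Remark}

\section{Quasivarieties need a near unanimity term}\label{Sec:quasivarieties}

Theorem \ref{Thm:edge} does not extend to quasivarieties. For these, the hypothesis used in \cite{CKM} turns out to be exact.

\begin{Theorem}\label{Thm:quasivarieties}
Let $\V$ be a variety and $n \geq 3$. Consider the following conditions:
\benroman
\item $\V$ has an $n$-ary near unanimity term;
\item in every $\V$-quasivariety, each algebra with a fully epic subalgebra has width $\leq n-1$;
\item every $\V$-quasivariety is $(n-1)$-testable.
\eroman
Conditions \textup{(i)} and \textup{(ii)} are equivalent and imply \textup{(iii)}. If $\V$ is idempotent, all three are equivalent.
\end{Theorem}

The main step is to show that a Maltsev term, even that of a module, gives no bound at all.

\begin{Theorem}\label{Thm:modules}
For every nontrivial unital ring $\Lambda$ there is a quasivariety of expansions of $\Lambda$-modules that lacks the weak ES property, although none of its members of finite width has a proper epic subalgebra.
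\end{Theorem}

We will build a class with strong amalgamation in a language containing a constant $b$, and then forget $b$. The element $b$ will remain implicitly definable, and it will be explicitly definable in the algebras relevant to finite width.

Expand the language of $\Lambda$-modules with a unary symbol $\sigma$, constants $b, a_1, a_2, \dots$, and a $(k+2)$-ary symbol $g_k$ for each $k \geq 1$. The new operations are not assumed to be linear. We consider only those expansions of $\Lambda$-modules in which
\begin{equation}\label{Eq:sigma}
\sigma(z) = 0 \iff z = b.
\end{equation}
Let $\T$ be the universal class of such expansions in which every $g_k$ is constantly $0$, and $a_j = b$ for all $j$ with at most one exception. Call a tuple $\vec{u}$ of length $k \geq 1$ in an expansion $\E$
\benroman
\item \emph{tame} if $\Sg(\vec{u}) \in \QQQ(\T)$;
\item \emph{wild} if for all $v, w \in E$,
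\begin{equation}\label{Eq:wild}
g_k(\vec{u}, v, w) = \begin{cases} b & \text{if } v = 0,\\ w & \text{otherwise.} \end{cases}
\end{equation}
\eroman
Let $\W$ be the class of expansions in which every tuple is tame or wild. Tameness of $\vec{u}$ is expressed by a set of quantifier-free formulas, namely the instances at terms in $\vec{u}$ of the quasiequations valid in $\T$. Wildness is expressed by one universal formula. The disjunctions of the latter with each of the former axiomatize $\W$ among our expansions, so $\W$ is a universal class. Clearly $\QQQ(\T) \subseteq \W$. Furthermore, as quasivarieties are closed under directed unions,
\begin{equation}\label{Eq:tame}
\text{if all tuples from a nonempty } X \subseteq E \text{ are tame, then } \Sg(X) \in \QQQ(\T).
\end{equation}

We write $\E^-$ for the reduct of $\E$ obtained by deleting the symbol $b$, and likewise for classes. The desired quasivariety is
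\[
\K \coloneqq \QQQ(\W^-).
\]

\begin{Lemma}\label{Lem:fails}
$\K$ lacks the weak ES property.
\end{Lemma}

\begin{proof}
Take the free module with basis $e_0, e_1, \dots$ over the polynomial ring $\Lambda[t]$. Expand its underlying $\Lambda$-module to an algebra $\E$ by
\[
b \coloneqq e_0, \qquad a_j \coloneqq e_0 - e_j, \qquad \sigma(z) \coloneqq t(z - b), \qquad g_k \coloneqq 0.
\]
These operations act coordinatewise and each coordinate algebra lies in $\T$. So $\E \in \QQQ(\T)$ and $\E^- \in \K$. The vectors $\sum_i z_i e_i$ for which the constant coefficients of the polynomials $z_i$ add up to $0$ form a subuniverse of $\E^-$ omitting $b$. Hence, in $\E^-$, the subalgebra generated by $0$ is properly contained in that generated by $b$. This inclusion is a $\K$-epimorphism, because $\sigma(b) = 0$ and $\sigma$ has at most one zero in each member of $\K$.
\end{proof}

\begin{Lemma}\label{Lem:amalgam}
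If $\E'$ is a proper subalgebra of $\E \in \W$, there are $\GG \in \W$ and distinct homomorphisms $h_1, h_2 \colon \E \to \GG$ that agree on $E'$.
\end{Lemma}

\begin{proof}
Let $G$ be the module $(E \times E)/\{ \langle u, -u \rangle : u \in E' \}$ and $h_1, h_2$ the two canonical embeddings. Then $h_1(u) = h_2(v)$ iff $u = v \in E'$. We may therefore transport the remaining operations of $\E$ to both copies $h_1[E]$ and $h_2[E]$ without conflict. Put $\sigma(z) \coloneqq z$ outside the two copies. This preserves \eqref{Eq:sigma}. Define $g_k$ by \eqref{Eq:wild} whenever its arguments do not all lie in one copy. In the resulting algebra $\GG$, both $h_1$ and $h_2$ are embeddings of $\E$.

Let $\vec{u}$ be a tuple in $G$ that is not tame. Then it is not tame, hence wild, in each copy that contains it. So \eqref{Eq:wild} holds when $\vec{u}, v, w$ lie in one copy, and it holds by definition otherwise. Thus $\vec{u}$ is wild, and $\GG \in \W$.
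\end{proof}

\begin{Lemma}\label{Lem:RFSI}
Every RFSI member of $\K$ has the form $\E^-$, where either $\E \in \T$, or $\E \in \W$ contains a wild tuple. In the second case $\E^-$ is simple.
\end{Lemma}

\begin{proof}
Let $\C$ be RFSI in $\K$. Since $\W^-$ is closed under ultraproducts, Theorem \ref{Thm:Jonsson}(i) gives $\C \leq \E^-$ for some $\E \in \W$, which we may assume to be generated by $C$.

Suppose that some tuple $\vec{u}$ in $C$ is wild. Then $b = g_k(\vec{u}, 0, 0) \in C$, so $\C = \E^-$. A nonidentity congruence of $\C$ contains a pair $\langle v, 0 \rangle$ with $v \ne 0$. By \eqref{Eq:wild} it relates every element to $b$. So $\C$ is simple.

Otherwise $\E \in \QQQ(\T)$ by \eqref{Eq:tame}, and hence $\C \in \QQQ(\T^-) \subseteq \K$. Being RFSI in $\K$, the algebra $\C$ is also RFSI in $\QQQ(\T^-)$. By Theorem \ref{Thm:Jonsson}(i) it embeds into a member of $\T^-$. In each member of $\T$ we have $b \in \{a_1, a_2\}$, so $\C$ is itself in $\T^-$.
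\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:modules}]
In view of Lemma \ref{Lem:fails}, it remains to prove the following: if $\B \leq \E_1^- \times \dots \times \E_m^-$ is a subdirect product of RFSI algebras as in Lemma \ref{Lem:RFSI}, and $\A \leq \B$ is epic in $\K$, then $\A = \B$. We use induction on $m$.

Suppose first that all $\E_i$ lie in $\T$. Then there is $j$ with $a_j = b$ in all of them. So $A$ and $B$ are subuniverses of $\E_1 \times \dots \times \E_m \in \W$, and $\A = \B$ by Lemma \ref{Lem:amalgam}. From now on we may assume that $\E_1$ contains a wild tuple.

Let $m = 1$. By Lemma \ref{Lem:amalgam}, the set $A$ generates $\E_1$ in the language with $b$. As $\E_1$ is nontrivial and contains a wild tuple, some $g_k$ is not constantly $0$ on it, whence $\E_1 \notin \QQQ(\T)$. By \eqref{Eq:tame}, some tuple $\vec{u}$ in $A$ is wild. Then $b \in A$ by \eqref{Eq:wild}, and therefore $A = E_1 = B$.

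Let $m \geq 2$, and let $\B'$ be the projection of $\B$ onto the last $m - 1$ factors. By the induction hypothesis, $\A$ projects onto $\E_1^-$ and onto $\B'$. Let $\eta, \eta' \in \Con(\A)$ be the respective kernels, so that $\eta \cap \eta' = \id_A$. As $\E_1^-$ is simple, either $\eta \lor \eta' = A \times A$ or $\eta' \subseteq \eta$. In the first case, since congruences of expanded modules permute, $A = E_1 \times B' \supseteq B$. In the second, $\eta' = \id_A$ and the projection $\A \to \B'$ is an isomorphism. Composing its inverse with the projection $\B \to \B'$ gives an endomorphism of $\B$ with image $A$ that fixes $A$ pointwise. Since $\A \leq \B$ is epic, this endomorphism is the identity, and again $\A = \B$.
\end{proof}

Modules enter the proof of Theorem \ref{Thm:quasivarieties} through a standard consequence of commutator theory \cite{FM}.

\begin{Lemma}\label{Lem:affine}
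Let $\V$ be an idempotent variety that is congruence modular but not congruence distributive. Then there is a nontrivial ring $\Lambda$ such that the operations of $\V$ can be interpreted by module terms in a way that turns every $\Lambda$-module into a member of $\V$.
\end{Lemma}

\begin{proof}
If $[\alpha, \alpha] = \alpha$ for all congruences in $\V$, the commutator would coincide with the meet. Since the commutator distributes over joins, $\V$ would be congruence distributive. So, after factoring by $[\alpha, \alpha]$, some member of $\V$ has a nonidentity Abelian congruence. By idempotence, a nonsingleton class of it is a nontrivial Abelian algebra $\bm{M} \in \V$. By Herrmann's Theorem \cite[Ch.\ 5]{FM}, $\bm{M}$ is polynomially equivalent to a module over a ring $\Lambda$, which we may assume to act faithfully. The basic operations of $\bm{M}$ fix $0$, so they have the form $\sum_i \lambda_i z_i$. Finally, an equation between module terms that holds in a faithful $\Lambda$-module holds in all $\Lambda$-modules.
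\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:quasivarieties}]
Condition (i) implies (ii) by Theorem \ref{Thm:CKM}, and (ii) implies (iii) by Proposition \ref{Prop:full}(ii). Suppose that (i) fails.

We first refute (ii). Let $\F$ be the free algebra of $\V$ over $\{x, y\}$, and for $j \leq n$ let $u^j \in F^n$ have value $x$ at $j$ and $y$ elsewhere. The failure of (i) means that $R \coloneqq \Sg(u^1, \dots, u^n)$ omits $\langle y, \dots, y \rangle$. For $i \leq n$ let $\GG_i$ be the expansion of $\F \times \F$ by the constants $c_j \coloneqq \langle u^j_i, x \rangle$ for $j \leq n$ and the unary operations
\[
\rho(\langle v, w \rangle) \coloneqq \langle v, x \rangle, \qquad
\tau(\langle v, w \rangle) \coloneqq \begin{cases} \langle v, x \rangle & \text{if } \langle v, w \rangle = \langle y, x \rangle,\\ \langle v, y \rangle & \text{otherwise.} \end{cases}
\]
In $\GG_i$ the equation $\rho(z) \thickapprox \tau(z)$ has the unique solution $\langle y, x \rangle$, which equals $c_j$ for all $j \ne i$. So it has at most one solution in each member of the $\V$-quasivariety $\mathsf{M} \coloneqq \QQQ(\GG_1, \dots, \GG_n)$. By Theorem \ref{Thm:Jonsson}(i), in an RFSI member of $\mathsf{M}$ at most one of $c_1, \dots, c_n$ fails to be a solution. Hence in each member of width $\leq n-1$ some $c_j$ is a solution.

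Let $d$ be the solution in $\GG_1 \times \dots \times \GG_n$. Let $\A$ be the subalgebra generated by the constants, and $\B$ that generated by $d$. The tuples whose first components form a member of $R$ constitute a subuniverse omitting $d$, so $d \notin A$. By uniqueness of solutions, $\A \leq \B$ is epic. Proposition \ref{Prop:full}(i) yields a fully epic $\A/\theta \leq \B/\theta$. The solution $d/\theta$ generates $\B/\theta$, so it lies outside $A/\theta$ and is none of the $c_j$. Thus $\B/\theta$ does not have width $\leq n-1$, and (ii) fails.

Now let $\V$ be idempotent. If it has no $n$-edge term, (iii) fails by Theorem \ref{Thm:varieties}. If it has one, it is congruence modular and not congruence distributive by Theorem \ref{Thm:BIMMVW}. Take $\Lambda$ as in Lemma \ref{Lem:affine}, and add the operations of $\V$ to the quasivariety of Theorem \ref{Thm:modules}. Since they are defined by terms, this changes no subalgebras, homomorphisms, or congruences. We obtain a $\V$-quasivariety that is not $m$-testable for any $m$.
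\end{proof}

Using Theorem \ref{Thm:noedge} in place of Theorem \ref{Thm:varieties} in the last paragraph, we also obtain:

\begin{Corollary}
Let $\V$ be an idempotent variety without near unanimity terms. Then some $\V$-quasivariety lacks the weak ES property, although none of its members of finite width has a proper epic subalgebra.
\end{Corollary}

\section{Idempotence cannot be omitted}

One may hope that the three conditions of Theorems \ref{Thm:varieties} and \ref{Thm:quasivarieties} are equivalent for all varieties. This is false for every $n \geq 3$.

\begin{Theorem}\label{Thm:idempotence}
There is a variety $\V$, generated by a five-element algebra of finite type, such that $\V$ has no edge term and yet every $\V$-quasivariety is $2$-testable.
\end{Theorem}

\begin{proof}
Let $C$ be the union of two disjoint \emph{blocks}: a set $\{\alpha, \beta\}$ and the chain $L = \{-1, 0, 1\}$. Put $\bar{u} \coloneqq u$ for $u \in L$ and $\bar{\alpha} \coloneqq \bar{\beta} \coloneqq 0$. Define $u \land v \coloneqq \min(\bar{u}, \bar{v})$ and $u \lor v \coloneqq \max(\bar{u}, \bar{v})$. Let $s(u, v) \coloneqq 1$ and $t(u, v) \coloneqq -1$ if $\{u, v\} = \{\alpha, \beta\}$, and let both be $0$ otherwise. Write $\mu(u, v, w)$ for $(u \land v) \lor (u \land w) \lor (v \land w)$. Finally, define $p(u, v, w, z)$ as follows:
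\benroman
\item if $u, v, w \in L$, it is $\mu(u, v, w)$;
\item if $u, v, w$ are not all in one block, it is the first of the two that share a block;
\item if $u, v, w \in \{\alpha, \beta\}$, it is $\beta$ when
\[
v = w = \beta, \quad \text{or} \quad (u = v = \beta \text{ and } z = -1), \quad \text{or} \quad (u = w = \beta \text{ and } z = 1),
\]
and it is $\alpha$ otherwise.
\eroman
Let $\C \coloneqq \langle C; \land, \lor, s, t, p \rangle$ and $\V \coloneqq \VVV(\C)$. Inspection of the three cases shows that
\begin{equation}\label{Eq:twisted}
\V \vDash p(x, y, y, z) \thickapprox p(y, x, y, s(y, x)) \thickapprox p(y, y, x, t(y, x)) \thickapprox y.
\end{equation}
Call $z$ a \emph{lattice element} if $z \land z = z$. The following facts are expressed by equations valid in $\C$, and so hold throughout $\V$. The values of $\land, \lor, s, t$ are lattice elements. The lattice elements form a distributive lattice, in which
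\begin{equation}\label{Eq:order}
t(y, x) \leq t(y, y) = s(y, y) \leq s(y, x).
\end{equation}
If two arguments of $\mu$ equal a lattice element $z$, its value is $z$.

We first show that $\V$ has no $n$-edge term. By Theorem \ref{Thm:BIMMVW}(i), it suffices to check that
\[
R \coloneqq (\{\alpha, \beta\}^n - \{ \langle \beta, \dots, \beta \rangle \}) \cup \{-1, 0\}^n \cup \{0, 1\}^n
\]
is a subuniverse of $\C^n$. Closure under $s$ and $t$ is clear, and closure under $\land$ and $\lor$ holds because $\{-1, 0\}^n \cup \{0, 1\}^n$ is a sublattice of $L^n$. Let $u, v, w, z \in R$. The same case of the definition of $p$ applies in all coordinates, and only (iii) needs an argument. Suppose that $p(u, v, w, z) = \langle \beta, \dots, \beta \rangle$ in this case. The tuple $z$ omits $1$ or omits $-1$. Accordingly, $v$ or $w$ equals $\langle \beta, \dots, \beta \rangle$, which is impossible.

Now let $\K$ be a $\V$-quasivariety and $\F$ its free algebra over $\{x, y\}$. In $\F^2$, let
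\[
\A \coloneqq \Sg(\langle y, y \rangle, \langle y, x \rangle, \langle x, y \rangle), \qquad c \coloneqq \langle t(y, x), s(y, x) \rangle, \qquad \B \coloneqq \Sg(A \cup \{c\}).
\]
If $c \in A$, there is a term $f$ such that $\K$ satisfies $f(y, y, x) \thickapprox t(y, x)$ and $f(y, x, y) \thickapprox s(y, x)$. By \eqref{Eq:twisted}, $p(x_1, x_2, x_3, f(x_1, x_2, x_3))$ is a ternary near unanimity term for $\K$. So $\K$ is $2$-testable by Theorem \ref{Thm:CKM}.

Suppose that $c \notin A$, and let $o \coloneqq t(\langle y, y \rangle, \langle y, y \rangle) \in A$. By \eqref{Eq:order},
\[
c \land o = t(\langle y, y \rangle, \langle x, y \rangle) \in A \quad \text{and} \quad c \lor o = s(\langle y, y \rangle, \langle y, x \rangle) \in A.
\]
An element of a distributive lattice is determined by its meet and join with a given element. Hence $\A \leq \B$ is epic. Proposition \ref{Prop:full}(i) gives a fully epic quotient $\A' \leq \B'$, in which the image $c'$ of $c$ is a lattice element outside $A'$. As $\B'$ is finitely generated, it suffices to prove that it has width $\leq 2$. If not, take $\theta_1, \theta_2, \theta_3$ as in Proposition \ref{Prop:width} and, by fullness, $a_i \in A'$ with $\langle a_i, c' \rangle \in \phi_i$. Each $\theta_j$ relates two of $a_1, a_2, a_3$ to $c'$, and therefore relates $\mu(a_1, a_2, a_3)$ to $c'$. Thus $c' = \mu(a_1, a_2, a_3) \in A'$, a contradiction.
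\end{proof}

\end{document}
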